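\documentclass[11pt]{amsart}
\usepackage{amssymb,url}
\usepackage{times}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gln}{\mathrm{GL}(n,\mathbb{F})}
\newcommand{\gld}{\mathrm{GL}(n,\Delta)}
\newcommand{\ZG}{\mathsf{Z}(G)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The congruence criterion for nilpotency]
{An elementary proof of the congruence criterion
for nilpotency of matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Detinko and Flannery that
underlies nilpotency testing of matrix groups over infinite fields.
The proof uses one determinant calculation and no structure theory of
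nilpotent linear groups. It is the same for all fields, and does not
require finite generation.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the reduction of nilpotency testing over an infinite
field to a computation over a finite field. Let $\Delta$ be a subring
of a field $\F$, and let $G\leq\gld$ be completely reducible over $\F$.
Choose an ideal of $\Delta$ whose congruence subgroup has only
unipotent torsion elements. For finitely generated $G$ and $\Delta$,
Detinko and Flannery \cite[Theorem~4.10]{DF} proved that $G$ is
nilpotent exactly when
\begin{itemize}
\item[(i)] the congruence image of $G$ is nilpotent, and
\item[(ii)] the congruence kernel of $G$ is central in $G$.
\end{itemize}
Their main algorithm works by checking these two conditions.

The substance of the theorem is that nilpotency implies (ii). We prove
this by elementary linear algebra. A commutator that is central in $G$
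has finite order, as one sees by taking determinants on its
eigenspaces. If it also lies in the congruence kernel then it is
unipotent, and so complete reducibility forces it to be trivial. This
is enough to make the whole kernel central.

Section~\ref{related} compares the argument with earlier ones. The
entire proof is in Section~\ref{criterion}. Section~\ref{consequences}
records some by-products, which are not needed for the proof.

\section{Related results}\label{related}

The proof in \cite{DF} quotes two structure theorems about a completely
reducible nilpotent group $G\leq\gln$:
\begin{itemize}
\item[(A)] the center of $G$ has finite index
(\cite[Corollary~6.5, p.~114]{Dixon},
\cite[Theorem~1, p.~208]{Suprunenko});
\item[(B)] $G$ has no non-trivial unipotent elements
(\cite[Corollary~1, p.~239]{Suprunenko}).
\end{itemize}
By (B), the congruence kernel is torsion-free. If it were not central
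then it would contain a non-trivial central commutator, which has
finite order by (A); see \cite[Lemmas~4.8 and~4.9]{DF}.

Detinko, Flannery, and O'Brien \cite[Subsection~5.3]{Tits} later
treated central-by-finite groups in characteristic zero. Such a group
has finite derived subgroup by a theorem of Schur, so its torsion-free
normal subgroups are central. The survey \cite{Survey} also takes this
route. To apply it to a nilpotent group one again needs (A), and in
positive characteristic one must also remove unipotent torsion.

We retain from \cite[Lemma~4.8]{DF} the idea of examining a central
commutator in the kernel. The simplification is to leave all questions
of torsion and unipotency until that commutator has been found. Because
it is central, its eigenspaces are $G$-modules, and we can use
Lemmas~\ref{det} and~\ref{unip} below in place of (A) and (B). Neither
lemma involves nilpotency of $G$.

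The two lemmas themselves are standard. Lemma~\ref{unip} is an instance
of the argument for Schur's lemma. The determinant calculation in
Lemma~\ref{det} is the classical way to bound the exponent of the
second upper central factor of an absolutely irreducible group; for a
recent use of the same calculation, see Button
\cite[proof of Theorem~3.2]{Button}. To get from there to (A), one
still has to reduce to absolutely irreducible groups, pass from finite
exponent to finite order, and control the higher central factors. Our
proof needs none of these steps.

\section{The nilpotency criterion}\label{criterion}

Throughout, $\F$ is an arbitrary field, with algebraic closure
$\overline{\F}$. A matrix $u\in\gln$ is \emph{unipotent} if $u-1_n$ is
nilpotent; equivalently, $1$ is its only eigenvalue in $\overline{\F}$.
A group $G\leq\gln$ is \emph{completely reducible} if $\F^n$ is a
direct sum of irreducible $G$-submodules. We put
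$[x,y]=x^{-1}y^{-1}xy$, and write $\ZG$ for the center of $G$. The
upper central series is given by $Z_0(G)=1$ and
\[
Z_{i+1}(G)=\{x\in G \mid [x,g]\in Z_i(G) \text{ for all } g\in G\},
\]
and $G$ is nilpotent if some $Z_i(G)$ equals $G$.

For an ideal $\varrho$ of a subring $\Delta$ of $\F$, let
$\psi_\varrho:\gld\rightarrow\mathrm{GL}(n,\Delta/\varrho)$ be
reduction of entries modulo $\varrho$. If $G\leq\gld$ then
$G_\varrho=G\cap\ker\psi_\varrho$.

\begin{lemma}\label{det}
Let $x,y\in\gln$. If $c=[x,y]$ commutes with $x$ and $y$, then $c^{n!}$
is unipotent.
\end{lemma}
\begin{proof}
Let $\lambda\in\overline{\F}$ be an eigenvalue of $c$, with eigenspace
$E\subseteq\overline{\F}^{\,n}$ of dimension $d$. Both $x$ and $y$ map
$E$ onto itself, so
\[
\lambda^d=\det(c|_E)=\det\,[\,x|_E,\,y|_E\,]=1 .
\]
As $1\leq d\leq n$, we get $\lambda^{n!}=1$.
\end{proof}

\begin{lemma}\label{unip}
If $G\leq\gln$ is completely reducible and $u\in\ZG$ is unipotent, then
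$u=1_n$.
\end{lemma}
\begin{proof}
Let $W$ be an irreducible $G$-submodule of $\F^n$. The kernel of
$u-1_n$ on $W$ is non-zero because $u$ is unipotent, and is a
$G$-submodule because $u$ is central. Hence it equals $W$. These
submodules $W$ span $\F^n$.
\end{proof}

\begin{proposition}\label{central}
Let $G\leq\gln$ be completely reducible and nilpotent. Let $N$ be a
normal subgroup of $G$ such that each $h\in N$ with $h^{n!}=1_n$ is
unipotent. Then $N\leq\ZG$.
\end{proposition}
\begin{proof}
It suffices to show that $N\cap Z_i(G)\leq\ZG$ for all $i$. This is
clear for $i=0$. Assume it for $i$, and take $x\in N\cap Z_{i+1}(G)$
and $g\in G$. Then $c=[x,g]$ lies in $N\cap Z_i(G)$, so it is central.
Lemmas~\ref{det} and~\ref{unip} give $c^{n!}=1_n$. Since $c\in N$, it
follows that $c$ is unipotent, and so $c=1_n$ by Lemma~\ref{unip}. Thus
$x\in\ZG$.
\end{proof}

\begin{theorem}\label{main}
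Let $\Delta$ be a subring of $\F$, let $\varrho$ be an ideal of
$\Delta$, and let $G\leq\gld$ be completely reducible over $\F$. Assume
that every torsion element of $G_\varrho$ is unipotent. Then the
following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $G$ is nilpotent;
\item[{\rm (b)}] $\psi_\varrho(G)$ is nilpotent and
$G_\varrho\leq\ZG$.
\end{itemize}
\end{theorem}
\begin{proof}
If (a) holds then the image $\psi_\varrho(G)$ is nilpotent, and
Proposition~\ref{central} applies to $N=G_\varrho$. If (b) holds then
$G/\ZG$ is a quotient of the nilpotent group
$G/G_\varrho\cong\psi_\varrho(G)$, so $G$ is nilpotent.
\end{proof}

\begin{remark}
In \cite[Theorem~4.10]{DF}, the kernel of $\psi_\varrho$ on $\gld$ is
assumed to be torsion-free in characteristic zero, and to have only
unipotent torsion elements in positive characteristic. Either
assumption implies ours, so Theorem~\ref{main} contains that theorem in
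full. Imperfect fields need no special care: we extend scalars only in
Lemma~\ref{det}, where complete reducibility plays no part.
\end{remark}

\section{Consequences for computing with nilpotent groups}
\label{consequences}

\subsection{The congruence kernel}

The finiteness test in \cite[Subsection~4.3]{DF} also uses the fact
that $G_\varrho$ is torsion-free. This too follows without (A) or (B).
The first assertion below contains \cite[Lemmas~4.8 and~4.9]{DF}, and
the second is the finitely generated case of (A).

\begin{corollary}
Let $G\leq\gln$ be completely reducible and nilpotent.
\begin{itemize}
\item[{\rm (i)}] A normal subgroup of $G$ whose torsion elements are
unipotent is central and torsion-free.
\item[{\rm (ii)}] If $G$ is finitely generated then $|G:\ZG|$ is
finite.
\end{itemize}
\end{corollary}
\begin{proof}
(i) The subgroup is central by Proposition~\ref{central}, and so its
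torsion elements are trivial by Lemma~\ref{unip}.

(ii) By the Selberg--Wehrfritz theorem \cite[4.8, p.~56]{Wehrfritz}, a
finitely generated linear group has a normal subgroup of finite index
in which every torsion element is unipotent. Apply (i) to this
subgroup.
\end{proof}

\subsection{Choosing the ideal}

Suitable ideals are found in \cite[Section~3]{DF} by studying torsion
in congruence subgroups over unique factorization domains and Dedekind
domains. Proposition~\ref{central} only asks about elements of order
dividing $n!$, and these are easy to handle over any domain.

\begin{corollary}\label{ideal}
Let $\varrho$ be a proper prime ideal of a subring $\Delta$ of $\F$,
and let $G\leq\gld$ be completely reducible over $\F$. If
$\mathrm{char}\,\F>0$ or $n!\notin\varrho$, then conditions
{\rm (a)} and {\rm (b)} of Theorem~{\rm \ref{main}} are equivalent.
\end{corollary}
\begin{proof}
We check the hypothesis of Proposition~\ref{central} for $N=G_\varrho$;
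the proof of Theorem~\ref{main} then applies unchanged. Write $n!=qm$,
where $q=1$ in characteristic zero, and $q$ is the largest power of $p$
dividing $n!$ in characteristic $p>0$. In both cases $m\notin\varrho$.

Let $h\in G_\varrho$ satisfy $h^{n!}=1_n$, and put
$s=\sum_{j=0}^{m-1}h^{qj}$. Modulo $\varrho$ we have $s\equiv m1_n$, so
$\det s\equiv m^n\not\equiv 0$. Thus $s$ is invertible over $\F$. From
$(h^q-1_n)s=h^{n!}-1_n=0$ we obtain $(h-1_n)^q=h^q-1_n=0$, so $h$ is
unipotent.
\end{proof}

For a maximal ideal of a Noetherian domain of positive characteristic,
Corollary~\ref{ideal} also follows from Theorem~\ref{main} and
\cite[Corollary~2.2]{Recognition}. In characteristic zero it admits
every maximal ideal of residue characteristic $p>n$, whether or not the
congruence subgroup has torsion. The same bound occurs in Wehrfritz's
work on solvable-by-finite groups \cite{Wehrfritz2}; see
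\cite[Theorem~2.1]{Tits}. In Corollary~\ref{ideal} it cannot be relaxed
to $p\geq n$.

\begin{example}
Let $n=p$ be prime, let $\zeta\in\mathbb{C}$ be a primitive $p$th root
of unity, and take $\F=\mathbb{Q}(\zeta)$, $\Delta=\mathbb{Z}[\zeta]$,
and $\varrho=(1-\zeta)\Delta$. Then $\Delta/\varrho$ is the field of
$p$ elements. Let $x=\mathrm{diag}(1,\zeta,\ldots,\zeta^{p-1})$, and
let $y$ be the permutation matrix of the cycle $(1,2,\ldots,p)$. The
group $G=\langle x,y\rangle$ is finite, hence completely reducible by
Maschke's theorem. It is nilpotent because $[x,y]=\zeta^{\pm1}1_n$ is
scalar. However, $x$ lies in $G_\varrho$ and is not central.
\end{example}

\end{document}
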